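\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs,parskip}
\usepackage[title]{appendix}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\problembox}[1]
 {\begin{center}\fbox{\begin{minipage}{13cm}#1\smallskip\end{minipage}}\end{center}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Property}
\newtheorem{cor}[thm]{Corollary}

\title{A short completeness proof for the multi-level\\ interdiction knapsack with unit costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Multi-level Interdiction Knapsack Problem, a defender and an attacker
take turns fortifying and interdicting items, and the defender then packs a
knapsack from what remains. Boggio Tomasaz, Carvalho, Cordone and Hosteins
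showed that the problem with $m$ such rounds is $\Sigma_{m+1}^p$-complete, even
when every fortification and every attack has unit cost. We give a short proof
of this theorem, which treats all values of $m$ and both players at once. The
items are the variables of a quantified linear equation, grouped in blocks of
equal size. The first block in which a player gains a majority decides the
game, so the players must share every block evenly, and in doing so they assign
values to the variables. The same reduction gives PSPACE-completeness with
budgets at most two when the number of rounds is part of the input.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Interdiction games model an attacker who disables part of a system before a
defender puts it to use. If the defender may first make some elements immune,
one obtains a fortification-interdiction game, and the two kinds of move can be
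alternated any number of times. Every round adds a quantifier to the decision
problem. It is therefore natural to ask whether every round also raises the
problem by one level of the polynomial hierarchy.

For the Knapsack Problem, Caprara et al.~\cite{Caprara2014} proved that the
bi-level game is $\Sigma_2^p$-complete, and Nabli et al.~\cite{Nabli2022} that
the tri-level game is $\Sigma_3^p$-complete. Both reductions use the costs of
attacking or fortifying an item to steer the players towards the items meant
for the current round. Boggio Tomasaz et al.~\cite{Boggio2024} obtained
completeness at every level with unit costs, where this tool is not available.
They represent a variable by a pair of items, add two auxiliary items for each
variable of the attacker, and argue digit by digit that exactly one item of each
pair is chosen. The argument is detailed for two and for three levels, and
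outlined for the general case.

Later work has placed such results in general frameworks. Gr\"une and
Wulf~\cite{Grune2025} treat bi-level interdiction with unit costs for many
problems, the knapsack included. They start from a hardness theorem for games
in which only some elements can be attacked, and simulate the other elements
by invulnerability gadgets. Gr\"une, Johannes, Orlin and Wulf~\cite{Grune2026}
prove completeness at every level, and for PSPACE, for a large family of
protection-interdiction games with one budget per player, and count
interdiction knapsack among the results they recover. They first analyse a game
on satisfiability, again with pairs of elements of which exactly one must be
chosen, and then transfer its hardness by solution-embedding reductions.

\paragraph{Paper contributions:}
We give a direct proof of the multi-level theorem
of~\cite[Theorem~2.8]{Boggio2024}, which contains the bi-level and tri-level
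theorems of that paper as special cases. The only result we assume is the
completeness of quantified satisfiability. Two observations make the proof short.
\begin{itemize}
\item A block of $n$ variables can be assigned by choosing \emph{any} $n$ out of
$2n$ items, one item per variable plus dummies. There are no pairs to keep
consistent, and hence no items to enforce consistency. It is enough to count.
\item If a majority in a block wins the game, the two players have symmetric
roles. One two-case argument then rules out every deviation, by either player
and at any level. It also shows that no budget is left for the items of the
last level, so these need no protection.
\end{itemize}
The other ingredients are borrowed. Property~\ref{prop:equation} is a variant of
the textbook reduction to Subset Sum~\cite[Theorem~34.15]{Cormen2009}, whose
quantified form is well known (see, e.g., \cite{Chistikov2017}). Padding to
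obtain assignments with a fixed number of ones is a standard device. Profit
bonuses that grow with the level, and fortification budgets that cover two
consecutive levels, already appear in~\cite{Boggio2024}.

\paragraph{Paper Organisation}
Section~\ref{sec:knapsack} defines the game, describes the reduction and proves
the theorem. Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:expire},
which the main proof does not use, covers fortifications that last only one round.

\section{The Multi-level Interdiction Knapsack Problem}
\label{sec:knapsack}

\subsection{Problem definition}

Fix $m\ge1$. The game has levels $m+1,m,\dots,1$, played in this order. At level
$l\ge2$, a player \emph{takes} at most $B_l$ items: the attacker interdicts them
if $l$ is even, and the defender fortifies them if $l$ is odd. Both actions are
permanent, and a fortified item cannot be interdicted. Taking an item a second
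time thus has no effect, and we may assume that the players take only
\emph{free} items, that is, items not taken before. At level~1 the defender
chooses a set $S$ of uninterdicted items. Writing $w(S)$ and $p(S)$ for its
total weight and profit, the defender wins if $w(S)\le W$ and $p(S)\ge\bar K$.
Otherwise the attacker wins.

\problembox{
\textbf{\textsc{Unitary Multi-level Interdiction Knapsack} (UMIK)}:\\
\textsc{instance}: A finite set $I$ of items with weights $w_i$ and profits
$p_i$, a capacity $W$, a profit goal $\bar K$ and budgets $B_2,\dots,B_{m+1}$,
all positive integers.\\
\textsc{question}: Does the player who moves first (the attacker if $m$ is odd,
the defender if $m$ is even) have a winning strategy?
}

It is harmless to allow weights, profits and capacity equal to zero, and we
shall do so. Indeed, with $N=|I|+1$, replace $w_i,p_i,W,\bar K$ by $Nw_i+1$,
$Np_i+1$, $NW+N-1$, $N\bar K$. Since $|S|<N$ for every $S\subseteq I$, this
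changes neither the sets that fit nor the sets that reach the goal.

We reduce from the following problem, in which $Q_l$ stands for $\exists$ when
$l$ is odd and for $\forall$ when $l$ is even.

\problembox{
\textbf{\textsc{Alternating Quantified Satisfiability}}:\\
\textsc{instance}: A sentence
$\Phi=Q_{m+1}X_{m+1}\cdots\forall X_2\,\exists X_1:E$, where the $X_l$ are
disjoint sets of Boolean variables and $E$ is a conjunction of clauses with at
most three literals each.\\
\textsc{question}: Is $\Phi$ true (for $m$ even)? Is $\Phi$ false (for $m$ odd)?
}

This problem is $\Sigma_{m+1}^p$-complete~\cite{Stockmeyer1976,Wrathall1976}.
For both parities, our task is therefore to build a game that the defender wins
if and only if $\Phi$ is true.

\subsection{The reduction}

We begin by replacing the clauses with a single equation.

\begin{prop}\label{prop:equation}
From $\Phi$ one can compute in polynomial time, after enlarging $X_1$, an
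equivalent sentence over $0$--$1$ variables
\[
\Psi\;=\;Q_{m+1}X_{m+1}\cdots\forall X_2\,\exists X_1:\ \sum_x w_x\,x=W,
\]
where $W$ and the $w_x$ are non-negative integers such that
\begin{equation}\label{eq:fit}
\sum_{x\notin X_1}w_x\le W.
\end{equation}
\end{prop}
\begin{proof}
Let $t_j$ be the number of true literals in the $j$-th clause. Reading $\neg x$
as $1-x$, this is an affine function of the variables. Add two variables
$y_j,z_j$ to $X_1$ and put $e_j=t_j+y_j+z_j-3$. The clause holds if and only if
$e_j=0$ for some choice of $y_j,z_j$. Since $|e_j|\le3$, the affine function
$F=\sum_j4^{j-1}e_j$ vanishes if and only if every $e_j$ does. We may thus
replace $E$ by $F=0$.

Substitute $1-x$ for each variable $x$ with a negative coefficient in $F$. This
only renames the two values of $x$, and brings $F$ to the form $\sum_xw_xx-W$
with all $w_x\ge0$. The variables $y_j,z_j$ are not affected, and $F\le0$
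whenever they are all zero. Setting the variables in $X_1$ to $0$ and all others
to $1$ gives~\eqref{eq:fit}, and hence also $W\ge0$.
\end{proof}

We call $X_2,\dots,X_{m+1}$ the \emph{blocks}, and choose $n\ge1$ such that no
block has more than $n$ variables. The UMIK instance is built as follows.
\begin{itemize}
\item Pad every block to exactly $2n$ variables, using dummy variables with
coefficient $0$. A block receives at least $n$ dummies, so every assignment of
its original variables extends to a \emph{balanced} one, with exactly $n$ ones.
Hence $\Psi$ keeps its truth value when the blocks range over balanced
assignments only.
\item The items are the variables. Item $x$ has weight $w_x$, and the capacity
is $W$.
\item Let $M=W+n+1$. The profit of $x$ is $w_x$ if $x\in X_1$, and
$w_x+M^{l-1}$ if $x\in X_l$ with $l\ge2$. The goal is
$\bar K=W+n\sum_{l=2}^{m+1}M^{l-1}$.
\item The first budget is $B_{m+1}=n$. All other budgets are $2n$.
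\end{itemize}
The construction takes polynomial time. Figure~\ref{fig:example} shows it on the
tri-level example of~\cite{Boggio2024}.

\begin{figure}[ht]
\centering
\begin{tabular}{l|cc|cc|cccccccc}
\toprule
 & \multicolumn{2}{c|}{$X_3$} & \multicolumn{2}{c|}{$X_2$} & \multicolumn{8}{c}{$X_1$}\\
item & $a$ & $a'$ & $b$ & $b'$ & $c$ & $d$ & $y_1$ & $z_1$ & $y_2$ & $z_2$ & $y_3$ & $z_3$\\
\midrule
weight & 13 & 0 & 13 & 0 & 15 & 4 & 1 & 1 & 4 & 4 & 16 & 16\\
profit & 3149 & 3136 & 69 & 56 & 15 & 4 & 1 & 1 & 4 & 4 & 16 & 16\\
\bottomrule
\end{tabular}
\caption{The instance obtained from $\exists a\,\forall b\,\exists c,d:
(a\lor b\lor\neg c)\land(\neg a\lor\neg b\lor d)\land(a\lor b\lor c)$. The
dummies are $a'$ and $b'$. Here $n=1$, $W=54$, $M=56$, $\bar K=3246$, $B_3=1$
and $B_2=2$.}
\label{fig:example}
\end{figure}

\subsection{Completeness at every level of the polynomial hierarchy}

Once level~2 has been played, we say that a block is \emph{tied} if exactly $n$
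of its items are interdicted. Otherwise it \emph{belongs} to the attacker if
more than $n$ are interdicted, and to the defender if fewer than $n$ are.

\begin{prop}\label{prop:majority}
If some block is not tied, the player to whom the highest such block belongs
wins the game. If all blocks are tied, a set $S$ of uninterdicted items wins
for the defender if and only if it contains all the uninterdicted items of the
blocks and $w(S)=W$.
\end{prop}
\begin{proof}
For every set $S$ with $w(S)\le W$ we have
\[
p(S)-\bar K\;=\;\sum_{l=2}^{m+1}\bigl(|S\cap X_l|-n\bigr)M^{l-1}\;+\;\bigl(w(S)-W\bigr).
\]
Each bracket is an integer of absolute value less than $M$, so the highest
non-zero bracket determines the sign of $p(S)-\bar K$.

Let $X_h$ be the highest block that is not tied. If it belongs to the defender,
let $S$ consist of all the uninterdicted items of the blocks. This set fits
by~\eqref{eq:fit}, its bracket for $X_h$ is positive, and its higher brackets
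are zero. If $X_h$ belongs to the attacker, then for every available $S$ the
bracket for $X_h$ is negative and no higher bracket is positive. Finally, if all
blocks are tied, no bracket can be positive, so the goal is reached exactly when
all brackets are zero.
\end{proof}

A move at level $l\ge2$ is \emph{regular} if it consists of $n$ items of $X_l$
together with, when $l\le m$, all the free items of $X_{l+1}$. Suppose that all
moves above level $l$ were regular. By induction, the player about to move at
level $l$ faces the following position:
\begin{itemize}
\item in every block above $X_{l+1}$, each player has taken $n$ items;
\item in $X_{l+1}$, if it exists, the opponent has taken $n$ items and the other
$n$ are free;
\item all items of $X_l,\dots,X_1$ are free.
\end{itemize}
In particular, regular moves are available and use the whole budget.

\begin{prop}\label{prop:regular}
After the first irregular move of a play, the opponent of the player who made it
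has a winning strategy.
\end{prop}
\begin{proof}
Let this move be made at level $l$. If it leaves a free item in $X_{l+1}$, the
opponent takes that item and holds $n+1$ items of $X_{l+1}$. Otherwise
$X_{l+1}$, if it exists, is now shared evenly, and the move contains at most $n$
items outside $X_{l+1}$. Being irregular, it contains fewer than $n$ items of
$X_l$, and the opponent takes $n+1$ items of $X_l$.

For $l\ge3$ both replies are within the budget $B_{l-1}=2n$. For $l=2$ the
opponent is the defender and needs no reply, because free items can no longer be
interdicted. In all cases the opponent has secured a majority in one block, and
every higher block is shared evenly. Later moves cannot change this, so the
opponent wins by Property~\ref{prop:majority}.
\end{proof}

\begin{thm}\label{thm:main}
For every fixed $m\ge1$, UMIK with $m$ rounds of fortification and interdiction
is $\Sigma_{m+1}^p$-complete.
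\end{thm}
\begin{proof}
The question consists of $m+1$ alternating quantifiers over subsets of $I$, the
first being existential. The legality of the moves and the outcome can be
checked in polynomial time, so UMIK is in $\Sigma_{m+1}^p$.

For hardness, consider first the plays in which all moves are regular. The move
at level $l$ divides $X_l$ into two halves. One half goes to the player who
moves. The other goes to the opponent at the next level or, if $l=2$, simply
remains uninterdicted. Give value $1$ to the defender's half and value $0$ to
the attacker's half. The regular moves at level $l$ are then exactly the
balanced assignments of $X_l$, and the defender is the one who chooses precisely
when $Q_l=\exists$. At the end all blocks are tied and all of $X_1$ is
available. By Property~\ref{prop:majority}, the defender can win if and only if
some assignment of $X_1$ gives $\sum_xw_xx=W$.

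Thus, with regular moves only, the defender has a winning strategy if $\Psi$ is
true, and the attacker has one if $\Psi$ is false. In the unrestricted game, the
same player follows this strategy as long as the opponent moves regularly, and
wins by Property~\ref{prop:regular} otherwise. Hence the defender wins if and
only if $\Psi$, or equivalently $\Phi$, is true.
\end{proof}

The reduction is also polynomial in $m$, since its numbers are bounded by
$M^{m+1}$ before zeros are removed. This yields a counterpart, with unit costs
and one budget per round, of the PSPACE result of~\cite{Grune2026}.

\begin{cor}
When $m$ is part of the input, UMIK is PSPACE-complete, even if all budgets are
at most~$2$.
\end{cor}
\begin{proof}
A depth-first search of the game tree uses polynomial space. Deciding the truth
of $\Phi$ with unbounded $m$ is PSPACE-complete~\cite{Stockmeyer1976}. By
inserting unused variables, we may assume that $m$ is even and that every $X_l$
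is a single variable. The reduction then applies with $n=1$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The completeness of the unit-cost knapsack game follows from two facts: the
profits make the highest untied block decisive, and the budgets leave each
player just enough to keep the blocks tied. The case $m=1$ is the starting point
of the reductions to shortest path and power grid fortification
in~\cite{Boggio2024}, so these results can rest on the present proof as well.
The results of that paper on maximum flows and critical nodes are independent of
the knapsack, and we have not addressed them. Since
Property~\ref{prop:regular} uses the knapsack only through the majority rule,
it may be useful for other games whose objective can express that rule.

\begin{appendices}
\section{Fortifications that last one round}
\label{app:expire}

The text of~\cite[Section~2.3]{Boggio2024} states that fortification is
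permanent, and we have followed it. The formula displayed there, however, only
requires the sets taken at consecutive levels to be disjoint. Read literally, it
lets a fortification protect against the next attack alone, while interdictions
remain permanent. The two games coincide for $m\le3$. We check that
Theorem~\ref{thm:main} holds under this reading too.

Keep the instance, but set $B_l=(m+2-l)n$ for odd $l\ge3$, so that earlier
fortifications can be renewed. Call a fortification at level $l$ regular if it
consists of $n$ uninterdicted items from each of $X_l,\dots,X_{m+1}$. Regular
attacks are defined as before, an item being free if it is neither interdicted
nor currently fortified. Regular plays encode the same assignments as before,
and Property~\ref{prop:majority} depends only on the interdicted items. It
remains to verify Property~\ref{prop:regular}. Let the first irregular move be
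made at level $l$.

If it is a fortification, then by the budget it protects fewer than $n$
uninterdicted items in some block $X_h$ with $h\ge l$. The attacker raises the
number of interdicted items of $X_h$ to $n+1$. Every higher block already has
$n$ interdicted items, so the highest untied block will belong to the attacker.

If it is an attack, the two cases in the proof of Property~\ref{prop:regular}
give a block $X_h$, with $h\in\{l,l+1\}$, that has at least $n+1$ uninterdicted
items while every higher block has exactly $n$. The defender selects $n+1$
uninterdicted items of $X_h$ and all those of the higher blocks. These are at
most $(m+2-l)n+1$ items, which is within every remaining fortification budget.
The defender fortifies them at each remaining fortification level, and wins by
Property~\ref{prop:majority}.
\end{appendices}

\end{document}
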